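\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\newcommand{\p}{\varphi}
\newcommand{\inv}{^{-1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}

\title{Fixed points of automorphisms of graph groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that all automorphisms of a graph group have finitely generated fixed point subgroups if and only if no vertex star of the defining graph is properly contained in another. In that case the fixed and periodic point subgroups have finite classifying spaces and rank less than $34^n$, where $n$ is the number of vertices. The same bound holds for untwisted automorphisms of arbitrary graph groups. It cannot be replaced by a subexponential one.
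\end{abstract}

\section{Introduction}

The fixed points of an automorphism of a free group of rank $n$ form a finitely generated subgroup, by a theorem of Gersten \cite{Ger}. Bestvina and Handel \cite{BH} showed that its rank is at most $n$, as Scott had conjectured. Collins and Turner \cite{CT} and Sykiotis \cite{Syk} obtained the corresponding bounds for the Kurosh rank in free products.

For graph groups (right-angled Artin groups), even finite generation can fail. Rodaro, Silva and Sykiotis \cite{RSS} proved that it holds for all endomorphisms exactly in free products of free abelian groups. For automorphisms they settled the case of transitive forests, and showed that both answers occur among the remaining graphs. The strongest later result that we know is due to Fioravanti \cite[Theorem B]{Fio}: the fixed subgroup of an \emph{untwisted} automorphism is finitely generated, undistorted and cocompactly cubulated. This covers all automorphisms when no vertex has its star contained in that of another vertex, but gives no uniform bound on the rank. In the introduction of \cite{Fio} he asks whether the complexity of these subgroups can be bounded in terms of the ambient group, as in Scott's conjecture.

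Here we complete the classification and prove such a bound. Theorem \ref{main} gives a dichotomy for every graph with $n$ vertices. If one star is properly contained in another, some automorphism has infinitely generated fixed and periodic subgroups. Otherwise these subgroups have rank less than $34^n$ for every automorphism. The bound comes from Theorem \ref{bound}, which also applies to all untwisted automorphisms of all graph groups. Exponential ranks for untwisted automorphisms can already be read off from the examples in \cite{Fio2}. Example \ref{lower} gives rank at least $3^{(n-4)/3}$ on the positive side of the dichotomy. Thus the largest possible rank is $2^{\Theta(n)}$; we do not determine the optimal base.

The proof is an induction over invariant splittings, a strategy used in \cite[Proposition D and Corollary E]{Fio} for a finite index subgroup of the untwisted automorphisms. The difficulty is to bound the number of twisted conjugacy classes of a vertex group that become conjugate in the whole group. We do this with functions on twisted conjugacy classes that are additive on direct products. Sections \ref{sprod} and \ref{ssplit} prepare the induction, Section \ref{srank} carries it out, and Section \ref{saut} contains the main theorems.

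\section{Preliminaries}

Maps are written on the left. For an endomorphism $\p$, let $\Fix\p$ be its subgroup of fixed points and let $\Per\p=\bigcup_{m\ge1}\Fix\p^m$. The \emph{rank} $\rk H$ is the least number of generators of $H$. A group is \emph{of type F} if it has a finite classifying space.

Let $\Gamma=\Gamma(A,I)$ be a finite simple graph with vertex set $A$ and adjacency relation $I$. Its \emph{graph group} is $G(A,I)=\langle A\mid [a,b]\ ((a,b)\in I)\rangle$, and $\pi_a$ denotes the exponent sum of $a$. We identify subsets of $A$ with induced subgraphs. The \emph{link} $\lk(a)$ is the set of neighbours of $a$, and the \emph{star} is $\st(a)=\lk(a)\cup\{a\}$. For $\La\subseteq A$ put $\La^\perp=\bigcap_{a\in\La}\lk(a)$ and $\st(\La)=\bigcup_{a\in\La}\st(a)$. We call $\La$ a \emph{module} if each vertex outside $\La$ is adjacent to all or none of $\La$. The graph is a \emph{join} if its complement is disconnected.

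\begin{theorem}[\cite{Lau,Ser}]\label{LS}
The group $\Aut G(A,I)$ is generated by graph automorphisms, inversions of generators, conjugations by a vertex $b$ of one component of $A\setminus\st(b)$, and transvections $a\mapsto ab$ with $a\ne b$ and $\lk(a)\subseteq\st(b)$.
\end{theorem}

The \emph{untwisted} automorphisms form the subgroup obtained by omitting the transvections with $a,b$ adjacent.

A subgroup of a free product is the free product of a free group $F$ and of nontrivial intersections with conjugates of the factors. Its \emph{Kurosh rank} is $\rk F$ plus the number of these intersections in the decomposition.

\begin{theorem}[\cite{CT}; see also {\cite[Corollary 3.4]{Syk}}]\label{CT}
The fixed subgroup of an automorphism of a free product of $c$ freely indecomposable groups has Kurosh rank at most $c$.
\end{theorem}

The \emph{graph product} of groups indexed by the vertices of a graph is their free product modulo the relations that adjacent groups commute. We use its normal forms \cite{Gre} and the following result.

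\begin{theorem}[{\cite[Proposition 8.2, Theorem 2.115]{Gen}, \cite[Lemma 2.6]{GM}}]\label{prism}
Let $X$ be the Cayley graph of a graph product, over a possibly infinite graph, with respect to all nontrivial elements of the vertex groups. Call a coset of a product of finitely many pairwise adjacent vertex groups a \emph{prism}. Every automorphism of $X$ permutes the prisms, and one with bounded orbits stabilizes a prism.
\end{theorem}

Until Section \ref{saut}, $G$ is a graph product over $\Gamma$ of nontrivial free abelian groups $G_v$ of finite rank. It is a graph group of rank $\sum_v\rk G_v$. The subgroups $G_\La=\langle G_v: v\in\La\rangle$ are \emph{standard}, and their conjugates are \emph{parabolic}. Intersections of parabolic subgroups are parabolic, and the normalizer of $G_\La$ is $G_\La\times G_{\La^\perp}$ \cite[Section 3]{AM}. Using the retraction onto $G_\Delta$, we deduce
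\begin{equation}\label{conj}
gG_\La g\inv\subseteq G_\Delta\quad\Rightarrow\quad \La\subseteq\Delta\ \text{ and }\ g\in G_\Delta G_{\La^\perp}.
\end{equation}
If $gG_\La g\inv$ is the smallest parabolic subgroup containing a subgroup $H$, put $H^\perp=gG_{\La^\perp}g\inv$. Write $H\perp H'$ if $H'\subseteq H^\perp$. Equivalently, for some $\La$, one conjugation takes $H$ into $G_\La$ and $H'$ into $G_{\La^\perp}$. This relation is symmetric, and has the same meaning in any standard subgroup containing $H$ and $H'$.

An automorphism of $G$ is \emph{admissible} if it is a product of automorphisms of the following kinds.
\begin{itemize}
\item A \emph{symmetry} maps each $G_v$ onto $G_{\sigma(v)}$, for some automorphism $\sigma$ of $\Gamma$.
\item A \emph{partial conjugation} conjugates by some $x\in G_w$ the vertex groups in a union of components of $A\setminus\st(w)$, and fixes the others.
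\item A \emph{fold} maps a generator $a$ of a cyclic $G_u$ to $ax$, where $x\in G_w$, $w\neq u$ and $\lk(u)\subseteq\lk(w)$, and fixes the other vertex groups.
\end{itemize}
Inner automorphisms are admissible. If all $G_v$ are cyclic, admissible means untwisted.

Call $\La$ \emph{stable} if, for each $w\notin\La$, the set $\La\setminus\lk(w)$ meets at most one component of $A\setminus\st(w)$, and no $u\in\La$ with $G_u$ cyclic has $\lk(u)\subseteq\lk(w)$. Intersections of stable sets are stable. So is every $\Delta^\perp$: if $w\notin\Delta^\perp$, some vertex of $\Delta$ lies outside $\lk(w)$ and is adjacent to all of $\Delta^\perp$. So is every connected module $\La$ with $G_\La$ noncyclic. The next lemma adapts facts known for cyclic vertex groups \cite{DW,Fio}.

\begin{lemma}\label{adm}
Let $\p$ be admissible.
\begin{itemize}
\item[(i)] $\p(H^\perp)=\p(H)^\perp$ for every subgroup $H$.
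\item[(ii)] If $\La$ is stable and $\p(G_\La)=G_\La$, then the restriction of $\p$ to $G_\La$ is admissible.
\end{itemize}
\end{lemma}

\begin{proof}
(i) It suffices to see that each generator takes $G_\La$ and $G_{\La^\perp}$ to $\perp$-related subgroups when $\La=\La^{\perp\perp}$. This is clear for symmetries. Folds preserve both subgroups, as do partial conjugations with $w\in\La\cup\La^\perp$. For any other $w$, the link of $w$ contains neither $\La$ nor $\La^\perp$. Hence $(\La\cup\La^\perp)\setminus\lk(w)$ is connected, and the partial conjugation acts on $G_\La\times G_{\La^\perp}$ trivially or as conjugation by $x$.

(ii) Symmetries permute the stable sets. On the group of a stable set, any other generator restricts to a fold, a partial conjugation, or conjugation by an element of $G$. Composing, we find that $\p$ agrees on $G_\La$ with an admissible automorphism of $G_\La$ followed by conjugation by an element of its normalizer. The latter acts as an inner automorphism of $G_\La$.
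\end{proof}

\section{Products}\label{sprod}

Let $\p\in\Aut G$ preserve $\perp$ in the sense of Lemma \ref{adm}(i). Form $G\rtimes\langle t\rangle$, with $t$ of infinite order and $tgt\inv=\p(g)$, and put $\Om=Gt$. Then $\Fix\p$ is the centralizer $C_G(t)$.

A \emph{slice} is a coset $Ps$, where $P$ is parabolic and $s\in\Om$ normalizes $P$. Its \emph{classes} are its orbits under conjugation by $P$. The class of $r$ has \emph{centralizer} $C_P(r)$ and \emph{weight} $1+\rk C_P(r)$. If $P$ is standard, these definitions also apply with $P,Ps$ in place of $G,\Om$.

We shall use the following observation to count orbits. Suppose that $P\langle s\rangle$ acts on a set on which $P$ is transitive, and that $s$ fixes a point $z$ whose stabilizer $P_z$ is parabolic. For $r\in Ps$, the map $pz\mapsto p\inv rp$ identifies the $C_P(r)$-orbits of fixed points of $r$ with the classes of $P_zs$ contained in the class of $r$. The stabilizers correspond to the centralizers of these classes.

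A function $f$ from $\Om$ to an $\mathbb{F}_2$-vector space is \emph{additive} if it is constant on classes and
$$f(xx's)-f(xs)=f(x's)-f(s)$$
whenever $s\in\Om$ normalizes subgroups $H\perp H'$, $x\in H$ and $x'\in H'$. Let $\|f\|$ be the supremum, over all slices $\Sigma$ and all values $v$, of the total weight of the classes of $\Sigma$ on which $f=v$. In particular $1+\rk\Fix\p\le\|f\|$. Reducing $f$ modulo a finite subspace $U$ multiplies $\|f\|$ by at most $|U|$.

\begin{lemma}\label{cyc}
Let $G=G_1\times\dots\times G_k$, with standard factors such that $\p(G_i)=G_{i+1}$ (indices modulo $k$). Define $\nu:\Om\to G_1t^k$ by $\nu(s)=g_1t^k$, where $s^k=g_1\cdots g_kt^k$ and $g_i\in G_i$.
\begin{itemize}
\item[(i)] If $Ps$ is a slice and $P=P_1\times\dots\times P_k$, then $\nu$ maps $Ps$ onto $P_1\nu(s)$. It induces a bijection on classes, and corresponding centralizers are isomorphic.
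\item[(ii)] The additive functions on $\Om$ are the functions $h\circ\nu$ with $h$ additive, and $\|h\circ\nu\|\le\|h\|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The map $\nu$ is equivariant for the projection $G\to G_1$, and $\nu(xs)=x\nu(s)$ for $x\in G_1$. Successive conjugations by elements of $P_2,\dots,P_k$ take any element of $Ps$ into $P_1s$. This gives the bijection. The elements of $C_P(r)$ are the products $\prod_{i=0}^{k-1}r^ixr^{-i}$ with $x\in C_{P_1}(\nu(r))$.

(ii) Functions constant on classes correspond by (i), which also gives the inequality. If $s$ normalizes $H\perp H'$ and $x\in H$, $x'\in H'$, then $(xs)^k$, $(x's)^k$, $(xx's)^k$ have the form $ys^k$, $y's^k$, $yy's^k$ with $y\in H$, $y'\in H'$. So $h\circ\nu$ is additive if $h$ is. Conversely, if $\nu(s)$ normalizes $H_1\perp H_1'$ in $G_1$, apply the additivity of $h\circ\nu$ to $\prod_i s^iH_1s^{-i}\perp\prod_i s^iH_1's^{-i}$ and use $\nu(xs)=x\nu(s)$.
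\end{proof}

For the rest of this section, let $G=K_1*\dots*K_m*F\ne1$ with standard factors, where $K_j\ne1$ and $F$ is free. Assume that $\p$ permutes the set $\K$ of all conjugates of the $K_j$, and let $c\ge m+\rk F$. Let $\Om_j$ consist of the elements of $\Om$ normalizing $K_j$; it is empty or a coset of $K_j$.

For $r\in\Om$, let $o(r)$ be the number of $C_G(r)$-orbits of members of $\K$ normalized by $r$. This is the total number of classes of the $\Om_j$ contained in the class of $r$. If $C_G(r)$ meets $K\in\K$ nontrivially, then $r$ normalizes $K$. By the Kurosh theorem, $C_G(r)$ is therefore the free product of conjugates of the centralizers of these $o(r)$ classes and of a free group, whose rank we call $\rho(r)$. The following is a variant of the index inequalities of \cite{BH,Mar}. The device of adding free generators comes from \cite{BH}.

\begin{lemma}\label{index}
We have $\sum\max(0,\,o(r)+\rho(r)-1)\le c-1$, the sum being over the classes of $\Om$.
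\end{lemma}

\begin{proof}
Add to $G$ generators $z_K$ $(K\in\K)$ with $gz_Kg\inv=z_{gKg\inv}$ for $g\in G$. The result is $G^+=(K_1\times\Z)*\dots*(K_m\times\Z)*F$. The action of $t$ extends by the same rule and commutes with the retraction $G^+\to G$. The group $C^+(r)=C_{G^+}(r)$ retracts onto $C_G(r)$, and contains $z_K$ whenever $r$ normalizes $K$. By the retraction, distinct $C_G(r)$-orbits of such $K$ give distinct $C^+(r)$-orbits of factors $K\times\langle z_K\rangle$, and the free part of $C^+(r)$ has rank at least $\rho(r)$. So $C^+(r)$ has Kurosh rank at least $o(r)+\rho(r)$.

Let $r_1,\dots,r_p$ lie in distinct classes, with $r_i=g_ir_1$. They are not conjugate under $G^+$ either. Extend conjugation by $r_1$ to an automorphism $\psi$ of $G^+*F(e_2,\dots,e_p)$ by $\psi(e_i)=e_ig_i$. Consider a $G^+$-syllable $h$, possibly trivial, of a normal form. Let $i$ be given by the preceding letter if this is some $e_i$, and let $i=1$ otherwise. Let $j$ be given by the following letter if this is some $e_j\inv$, and let $j=1$ otherwise. The normal form is fixed exactly when $r_ih=hr_j$ for every $h$, and this forces $i=j$. Hence
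$$\Fix\psi=C^+(r_1)*e_2C^+(r_2)e_2\inv*\dots*e_pC^+(r_p)e_p\inv.$$
The Kurosh ranks add up, and Theorem \ref{CT} gives $\sum_i(o(r_i)+\rho(r_i))\le c+p-1$.
\end{proof}

Let $Ps$ be a slice with $P$ standard. Put $J=\{j: P\cap K_j\ne1\}$ and $\Sigma_j=Ps\cap\Om_j$ for $j\in J$. Each $\Sigma_j$ is empty or a slice. A class of $Ps$ is \emph{inner} if it meets some $\Sigma_j$, and \emph{outer} otherwise.

\begin{lemma}\label{free}
\begin{itemize}
\item[(i)] A class of $Ps$ contains at most $c$ classes of the $\Sigma_j$. Its centralizer is the free product of conjugates of their centralizers and of a free group of rank at most $c$.
\item[(ii)] With at most $2c-2$ exceptions, the outer classes lie in pairwise distinct classes of $\Om$, none of which meets any $\Om_j$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $P\ne1$. The group $P$ is the free product of $P\cap F$ and the $P\cap K_j$ $(j\in J)$. The members of $\K$ meeting $P$ nontrivially are the $P$-conjugates of these $K_j$. So (i) follows from Lemma \ref{index} applied to $P$.

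Let $\widehat P$ be generated by $P$ and these members of $\K$. It is a free factor of $G$ normalized by $s$. It splits as a star of groups with centre $P$, leaves $K_j$ and edge groups $P\cap K_j$ $(j\in J)$, and $\widehat P\langle s\rangle$ acts on the associated tree. An element $r$ of an outer class fixes the vertex $P$ and none of its neighbours, hence no other vertex. It follows that $r$ normalizes no member of $\K$ contained in $\widehat P$, and that distinct outer classes lie in distinct classes of $\widehat Ps$.

Now decompose $G$ as the free product of $\widehat P$, the $K_j$ $(j\notin J)$ and a free group. Let $\widehat o$ be the corresponding orbit count. By Lemma \ref{index}, at most $2c-2$ classes of $\widehat Ps$ have $\widehat o\ge2$. The outer classes with $\widehat o=1$ lie in distinct classes of $\Om$. If an element $r$ of one of them normalized some $K\in\K$, it would normalize the conjugate of a new factor that contains $K$. Since $\widehat o(r)=1$, a $C_G(r)$-conjugate of $K$ would lie in $\widehat P$, which we have excluded.
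\end{proof}

\section{Splittings}\label{ssplit}

In this section $\p$ is admissible, and $\Gamma$ is connected, has more than one vertex and is not a join. Call $W\subseteq A$ \emph{extremal} if $W=A\setminus\st(Q)$, where $Q$ is maximal among the connected sets with $|Q|\ge2$ and $\st(Q)\ne A$.

\begin{lemma}\label{ext}
Extremal sets exist. An extremal set $W$ is a module with $W^\perp=\st(Q)\setminus Q$, the set $A\setminus W$ is stable, and $W^{\perp\perp}$ meets no other extremal set.
\end{lemma}

\begin{proof}
If $\st(Q)=A$ for every edge $Q$, then nonadjacency is an equivalence relation, and $\Gamma$ is edgeless or a join. So extremal sets exist. By maximality, each vertex of $\st(Q)\setminus Q$ is adjacent to all of $W$. Thus $W$ is a module and $W^\perp$ is as stated. The set $A\setminus W$ is stable because $Q$ is connected and each of its vertices has a neighbour in $Q$.

Let $W'=A\setminus\st(Q')$ be extremal and $u\in W'\cap W^{\perp\perp}$. The connected set $Q'$ avoids $\lk(u)\supseteq W^\perp$, so it lies in $Q$ or in $W$. In the first case $W'=W$ by maximality. In the second, $Q\subseteq W'$ and $W^\perp\subseteq\st(Q')\setminus Q'=W'^\perp$. Then the nonempty set $W^\perp$ is joined to its whole complement $W\cup Q$, a contradiction.
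\end{proof}

\begin{lemma}\label{perm}
After composition with an inner automorphism, $\p$ has the following property. There is a permutation $\sigma$ of the extremal sets such that $\p(G_{A\setminus W})=G_{A\setminus\sigma W}$, and $\p(G_{W^\perp})$ is conjugate to $G_{(\sigma W)^\perp}$ within $G_{A\setminus\sigma W}$, for every extremal $W$.
\end{lemma}

\begin{proof}
The property is closed under composition. By stability, it holds for symmetries, for folds, and for partial conjugations whose vertex $w$ lies in no extremal set. If $w$ lies in the extremal set $W_0=A\setminus\st(Q_0)$, an inner automorphism makes the partial conjugation trivial on $Q_0$. It then preserves $G_{W_0}$ and fixes the other vertex groups. Each of $A\setminus W$ and $W^\perp$ contains $W_0$ or is disjoint from it, so its group is preserved.
\end{proof}

We change $t$ accordingly, which does not change $\Om$. Fix a cycle $W_1,\dots,W_k$ of $\sigma$ and put
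$$B_i=G_{A\setminus W_i},\quad L_i=G_{W_i^\perp},\quad D_i=L_i^\perp,\quad E_i=D_i\cap B_i,\quad N_i=L_i\times D_i,\quad B=\textstyle\bigcap_iB_i.$$
By Lemma \ref{ext}, $D_i=E_i*G_{W_i}$ and $D_i\subseteq B_j$ for $j\ne i$. In particular $E_i\subseteq B$. Let $T_i$ be the Bass--Serre tree of the nontrivial amalgam $G=B_i*_{L_i\times E_i}N_i$. Since $N_i$ is the normalizer of $L_i$, the vertex $gN_i$ can be identified with $gL_ig\inv$. By Lemma \ref{perm}, $G\langle t\rangle$ acts on the disjoint union of the $T_i$, preserving the two kinds of vertices, and each element of $\Om$ maps $T_i$ to $T_{i+1}$. It therefore acts on tuples consisting of one vertex from each tree.

The $G$-translates of $x_0=(B_1,\dots,B_k)$ are \emph{chambers}. If the modules $W_i$ are pairwise adjacent (in particular if $k=1$), the $G$-translates of $y_0=(N_1,\dots,N_k)$ are \emph{blocks}. In that case $D_i\subseteq L_j$ for $i\ne j$, and the stabilizer of $y_0$ in $G$ is
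$$N=L\times D,\qquad\text{where }\ L=\textstyle\bigcap_iL_i,\quad D=D_1\times\dots\times D_k.$$
We then put $E=D\cap B=E_1\times\dots\times E_k$. If the $W_i$ are not pairwise adjacent, there are no blocks, and all references to $y_0$ and $N$ below are to be omitted. A chamber and a block are \emph{incident} if they are adjacent in every coordinate.

\begin{lemma}\label{types}
A slice $Ps$ with $P$ standard is of one of the following types:
\begin{itemize}
\item[(I)] $P\subseteq B$, and $qs$ fixes $x_0$ for some $q\in P^\perp$;
\item[(II)] blocks exist, $P\subseteq N$, and $s$ fixes $y_0$;
\item[(III)] $P$ fixes no vertex of any $T_i$.
\end{itemize}
\end{lemma}

\begin{proof}
If $P$ fixes a vertex $gB_i$ in one tree, it does so in all, and $P\subseteq B$ by \eqref{conj}. Write $sx_0=gx_0$ with $g\in G$. This chamber is fixed by $P$, so $g\in P^\perp B$ by \eqref{conj}, and we have type I. Otherwise $P=G_\La$ with $\La$ meeting every $W_i$. If $P$ fixes a vertex, it fixes exactly one in each $T_i$, namely $N_i$ by \eqref{conj}. Then $W_j$ meets $W_i^\perp$ for $j\neq i$, and we have type II.
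\end{proof}

For a slice of type III, the minimal $P$-invariant subtree $T_i^P$ of $T_i$ consists of the $P$-translates of the edge $\{B_i,N_i\}$, and $s$ permutes these subtrees. The retraction $\pi:G\to P$ maps $B_i$ and $N_i$ into themselves. Hence, for $g\in G$ and a vertex $z$,
\begin{equation}\label{retr}
z,\,gz\in T_i^P\quad\Rightarrow\quad gz=\pi(g)z.
\end{equation}
Call $r\in\Om$ \emph{elliptic} if $r^k$ fixes a vertex of one, hence every, $T_i$, and \emph{hyperbolic} otherwise.

\begin{lemma}\label{ell}
Let $Ps$ be of type III.
\begin{itemize}
\item[(i)] The sets $Px_0$ and $Py_0$ are $s$-invariant, and $P$ is transitive on their incident pairs. In particular, some element of $Ps$ fixes $x_0$ and $y_0$.
\item[(ii)] If $r\in Ps$ is elliptic, its fixed points in $Px_0\cup Py_0$ form a nonempty tree under incidence.
\end{itemize}
\end{lemma}

\begin{proof}
Write $H'=H\cap P$ for standard $H$. By \eqref{retr}, $Px_0$ consists of the chambers with all coordinates in the $T_i^P$, so it is $s$-invariant. If blocks exist, a tuple of neighbours of the $N_i$ in the $T_i^P$ has the form
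\begin{equation}\label{nbr}
(d_1B_1,\dots,d_kB_k)=d_1\cdots d_k\,x_0\qquad(d_i\in D_i').
\end{equation}
This gives transitivity on incident pairs.

We next identify $Px_0$ with a graph product. Let $Y_i\ne1$ be the kernel of the retraction $D_i'\to E_i'$; it is normalized by $N_i'$. Take the graph with vertices $bN_i$ $(b\in B',\ 1\le i\le k)$, joining $bN_i$ to $bN_j$ when $W_i$ and $W_j$ are distinct and adjacent. Give $bN_i$ the \emph{colour} $i$ and the group $bY_ib\inv$, and let $Y$ be the graph product. The natural map $Y\rtimes B'\to P$ is an isomorphism. Indeed, each vertex group of $P$ lies in $B'$ or in some $Y_i$, and these subgroups generate $Y\rtimes B'$ and satisfy the defining relations of $P$ there. So $Y$ is simply transitive on $Px_0$, which becomes the vertex set of the graph $X$ of Theorem \ref{prism}.

A reduced word in $Y$ traces a path in $T_i$. Each syllable of colour $i$ contributes two distinct edges meeting at a coset of $N_i$, and the other syllables contribute nothing. Suppose that two successive syllables of colour $i$ use the same coset. Then the subword between them conjugates the vertex group of the second onto that of the first. The two vertex groups thus coincide and commute with every syllable of the subword, contrary to the word being reduced. So the path is geodesic. Consequently, two chambers are joined in $X$ by an edge of colour $i$ exactly when they are at distance $2$ in coordinate $i$ and agree elsewhere. Hence each element of $Ps$ acts on $X$, permuting the colours cyclically.

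Call a prism \emph{full} if it involves all $k$ colours. It then comes from pairwise adjacent vertices $b_1N_1,\dots,b_kN_k$, so blocks exist and the cosets $b_i(B'\cap N_i)$ meet pairwise. These cosets are convex in the usual Cayley graph of the graph group $G$, which is median, so they have a common element by the Helly property. The full prisms are therefore the sets $pD'x_0$ with $p\in P$. They correspond bijectively to the blocks $py_0$, the $i$th coordinate of the block being the midpoint in $T_i$ of any edge of colour $i$. This completes (i).

An elliptic $r$ has bounded orbits on the trees, hence on $X$. By Theorem \ref{prism} it stabilizes a prism, which is a single chamber or full, since the colours are permuted cyclically. So $r$ has a fixed point in $Px_0\cup Py_0$.

A tuple fixed by $r$ is determined by any one coordinate. Thus the incidence graph of the fixed points embeds in $T_1$, and it remains to prove that it is connected. Given distinct fixed points $z,z'$, move each coordinate of $z$ one edge towards $z'$. The resulting tuple $z''$ is fixed by $r$, and it suffices to show that $z''\in Px_0\cup Py_0$. If $z$ is a block, this follows from \eqref{nbr}. Let $z$ be a chamber and $z''\ne z'$. Moving $z'$ towards $z$ if necessary, we may assume that $z'$ is a chamber. The edges of $X$ at $z$ that begin geodesics to $z'$ correspond to the syllables that can be shuffled to the front of a reduced word, so they span a prism. As $r$ permutes them, this prism is full. Its block is $z''$.
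\end{proof}

For hyperbolic $r$, let $Z(r)$ be the subgroup of $G$ fixing pointwise the axes of $r^k$ in $T_1,\dots,T_k$.

\begin{lemma}\label{hyp}
The group $Z(r)$ is parabolic and conjugate into $B$. The sets $Z(r)r$ are slices, and they partition the hyperbolic elements. Elements of $Z(r)r$ that are conjugate under $G$ are conjugate under $Z(r)$. Finally, $C_{Z(r)}(r)$ is the kernel of a homomorphism $C_G(r)\to\Z$.
\end{lemma}

\begin{proof}
As $E_i$ is a free factor of $D_i$, any two distinct edges at $N_i$ have common stabilizer $L_i$. So $Z=Z(r)$ is an intersection of conjugates of the $L_i$, with every $i$ occurring. This proves the first claim. The second holds because $r$ permutes the axes and all elements of $Zr$ act on them in the same way. If $g\in G$ conjugates one element of $Zr$ to another, it normalizes $Z$, so $g\in Z\times Z^\perp$. Both factors are normalized by $r$, so the component of $g$ in $Z$ performs the same conjugation. Lastly, $C_G(r)$ acts on the axis in $T_1$ by translations, and an element acting trivially there acts trivially on all the axes.
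\end{proof}

\section{Ranks}\label{srank}

\begin{proposition}\label{key}
Let $G$ have rank $n$ and let $\p$ be admissible. Then $\Om$ has an additive function $f$ with $\|f\|\le\max(2,34^{n-1})$. Moreover, the centralizers of all classes of all slices are of type F.
\end{proposition}

\begin{proof}
We argue by induction on $|A|$, leaving the last assertion to the end. If $|A|\le1$, send distinct classes to distinct basis vectors. This function is additive, and $\|f\|\le n+1$.

Suppose that $\Gamma$ is a join. Admissible automorphisms permute the direct factors given by the components of the complement of $\Gamma$, and unions of these components are stable. If $\p$ permutes the factors in a single cycle, we use Lemmas \ref{adm} and \ref{cyc} and induction. Otherwise $G=G'\times G''$ with proper invariant standard factors, and induction gives functions $f',f''$. Then $f(g'g''t)=(f'(g't),f''(g''t))$ is additive and $\|f\|\le\|f'\|\,\|f''\|\le34^{n-1}$.

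Now suppose that $\Gamma$ is not a join. If it is connected, we use the notation of Section \ref{ssplit}. The slice $\Om$ is of type III, so we may choose $t$ to fix $x_0$ and $y_0$. Then $t$ normalizes $B$ and $L$, and permutes the $D_i$ and the $E_i$ cyclically. If $\Gamma$ is disconnected, put $k=1$, $W_1=A$, $D_1=D=N=G$ and $B=L=E_1=E=1$.

Let $W_1$ have $\gamma$ components, and let $n_1=\rk G_{W_1}$. Put $c=\gamma+1$ in the connected case and $c=\gamma$ in the disconnected case, so that $c\ge2$. By Lemmas \ref{adm} and \ref{ext}, induction gives an additive function $f_B:Bt\to V_B$. Put $\beta=\|f_B\|$.

\medskip
\emph{Step 1: a function on $Nt$.} (If $\Gamma$ is connected and there are no blocks, skip this step and take $U=0$, $\kappa=1$ below.) Write
$$D_1=K_0*K_1*\dots*K_m*F,$$
where $K_0=E_1$ is omitted if trivial, $K_1,\dots,K_m$ are the noncyclic groups of components of $W_1$, and $F$ is generated by the cyclic ones. The element $t^k$ normalizes $K_0$. By uniqueness of the Grushko decomposition, it permutes the conjugacy classes of the other $K_j$. So Lemmas \ref{index} and \ref{free} apply to $D_1t^k$, with our value of $c$. Let $\Om_j\subseteq D_1t^k$ be as defined there, and let $\nu:Dt\to D_1t^k$ be as in Lemma \ref{cyc}.

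For $j\ge1$ with $\Om_j\ne\emptyset$, Lemma \ref{adm} and induction give additive functions $f_j:\Om_j\to V_j$. Since $2\le\rk K_j\le n_1-\gamma+1$, we have $\|f_j\|\le\kappa$, where $\kappa=34^{n_1-\gamma}$. If $K_0\neq1$, Lemma \ref{cyc} gives an additive $f_0:\Om_0\to V_B$ with $f_0\circ\nu=f_B$ on $Et$.

Let $V$ be the direct sum of $V_B$ and the $V_j$. Let $U$ be spanned by the differences $f_j(r)-f_{j'}(r')$, where $r\in\Om_j$ and $r'\in\Om_{j'}$ are conjugate under $D_1$. By Lemma \ref{index},
$$|U|\le2^{c-1}.$$
Let $V'$ have as a basis the classes of $D_1t^k$ that meet no $\Om_j$. Define $h:D_1t^k\to V/U\oplus V'$ by sending each such class to its basis vector, and the class of $r\in\Om_j$ to $f_j(r)+U$. Nontrivial subgroups $H\perp H'$ of $D_1$ lie together in a unique conjugate of some $K_j$, which is normalized by every element of $D_1t^k$ normalizing $H$. So $h$ is additive. Hence
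$$f_N(ldt)=f_B(lt)+h(\nu(dt))-h(\nu(t))\qquad(l\in L,\ d\in D)$$
defines an additive function $Nt\to V/U\oplus V'$. Since $L\perp E$ and $f_B$ is additive,
\begin{equation}\label{agree}
f_N=f_B+U\quad\text{on }(L\times E)t=Nt\cap Bt.
\end{equation}

To estimate $\|f_N\|$, take a slice of $Nt$ with standard group $P$, and fix a value of $f_N$. The slice is the product of a slice of $Lt$ and a slice $Rs$ of $Dt$, where $R=P\cap D$. By Lemma \ref{cyc}, its classes are the pairs $(\lambda,\tau)$, with $\lambda$ a class of the first slice and $\tau$ a class of $\nu(Rs)$. The centralizer of a pair is the product of the two centralizers. We apply Lemma \ref{free} to $\nu(Rs)$.

If $\tau$ is inner, the weight of $(\lambda,\tau)$ is at most $c+1$ times the total weight of the pairs $(\lambda,\mu)$, where $\mu\subseteq\tau$ is a class of some $\Sigma_j$. There are at most $c$ indices $j$. For $j\ge1$, the spaces $V_B$ and $V_j$ are independent, so the pairs $(\lambda,\mu)$ with the prescribed value have total weight at most $|U|\beta\kappa$.

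The index $j=0$ occurs only when $R\cap E_1\ne1$. In that case, successively for $i=1,\dots,k$, the group $sE_is\inv$ is a conjugate of $E_{i+1}$ meeting $R$ nontrivially, so it is an $(R\cap D_{i+1})$-conjugate of $E_{i+1}$. Thus $Rs\cap Et$ is a nonempty slice, which $\nu$ maps onto $\Sigma_0$. The pairs $(\lambda,\mu)$ for $j=0$ are therefore the classes of a slice of $(L\times E)t$. By \eqref{agree}, they contribute at most $|U|\beta$.

The prescribed value determines the $V'$-component of $h(\tau)$. By Lemma \ref{free}(ii), this leaves at most $2c-1$ outer classes $\tau$. By Lemma \ref{free}(i), each contributes at most $(c+1)|U|\beta$. Altogether,
\begin{equation}\label{normN}
\|f_N\|\le2^{c-1}(c+1)(3c-1)\beta\kappa.
\end{equation}
For $c\geq2$ we have $(c+1)(3c-1)+2\le17^{c-1}$. If $\Gamma$ is disconnected, then $\beta=1$ and $\|f_N\|\le34^{\gamma-1}34^{n-\gamma}$, so $f=f_N$ is the required function. From now on $\Gamma$ is connected.

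\medskip
\emph{Step 2: a function on $\Om$.} For elliptic $r$, put $f(r)=f_B(g\inv rg)+U$ if $r$ fixes $gx_0$, and $f(r)=f_N(g\inv rg)$ if $r$ fixes $gy_0$. By \eqref{agree}, incident fixed points give the same value. So $f(r)$ is well defined, by Lemma \ref{ell} with $P=G$.

For hyperbolic elements, add to the target one new basis vector $[Z(r)r]$ for each $G$-conjugacy class of slices $Z(r)r$. Choose a representative $Zr_0$ of each such class. By Lemmas \ref{hyp} and \ref{types}, there is $q\in Z^\perp$ such that the elements of $qZr_0$ fix a chamber. Put
$$f(gzr_0g\inv)=f(qzr_0)+[Zr_0]\qquad(g\in G,\ z\in Z).$$
This is well defined by Lemma \ref{hyp}, because $q$ commutes with $Z$. Now $f$ is constant on the classes of $\Om$. For each hyperbolic $r$ there is $q\in Z(r)^\perp$ such that $qZ(r)r$ consists of elliptic elements and
\begin{equation}\label{shadow}
f(zr)=f(qzr)+[Z(r)r]\qquad(z\in Z(r)).
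\end{equation}

\medskip
\emph{Step 3: $f$ is additive.} Let $s$ normalize $H\perp H'$. By Lemma \ref{adm}, we may enlarge these groups to $P=H^{\perp\perp}$ and $P'=H^\perp$. After conjugation both are standard. We have $P^\perp=P'$, $P'^\perp=P$ and $(PP')^\perp=1$. If the slice $PP's$ is of type I, it therefore lies in $Bt$. If it is of type II, it lies in $Nt$. In both cases the required identity is already known.

Suppose it is of type III. The vertex set of $PP'$ then contains some $u\in W_1$ and some $u'\notin W_1^\perp\cup W_1^{\perp\perp}$. These vertices are not adjacent, so they belong to the same factor, say $P$. Then $Ps$ is of type III. Their common neighbours lie in $W_1^\perp$, so $P'\subseteq L_1$. Conjugating by $s$ and using \eqref{conj}, we get $P'\subseteq L_i$ for all $i$. Hence $P'$ lies in $B$ and in $N$, and fixes every $T_i^P$ pointwise.

Fix $x'\in P'$. We must show that $\delta(r)=f(x'r)-f(r)$ is constant on $Ps$. It is constant on classes, and by Lemma \ref{ell} we may assume that $s$ fixes $x_0$ and $y_0$. By the same lemma, an elliptic $r\in Ps$ is $P$-conjugate into $(P\cap B)s$ or $(P\cap N)s$. So $\delta(r)=\delta(s)$ by additivity of $f_B$ or $f_N$. If $r$ is hyperbolic, its axes lie in the $T_i^P$, so $P'\subseteq Z(r)$. The element $q$ of \eqref{shadow} then lies in $P'^\perp=P$, and $\delta(r)=\delta(qr)=\delta(s)$.

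\medskip
\emph{Step 4: the bound.} Take a slice $Ps$ with $P$ standard, and a value $v$. In type I, the map $r\mapsto qr$ is a $P$-equivariant bijection onto a slice of $Bt$, and it changes $f$ by a constant, by Step 3. So the classes with value $v$ have total weight at most $|U|\beta$. In type II the bound is $\|f_N\|$. In type III, the elements with value $v$ are all elliptic or all hyperbolic.

Suppose they are elliptic, and let $s$ fix $x_0$ and $y_0$. Each $C_P(r)$ acts on the tree of Lemma \ref{ell}. It is generated by one stabilizer for each orbit of vertices and one element for each orbit of edges. By the observation at the start of Section \ref{sprod}, these orbits correspond to the classes of
$$(P\cap B)s,\qquad(P\cap N)s,\qquad(P\cap B\cap N)s$$
contained in the class of $r$. The weight of the class of $r$ is at most the sum of their weights. Summing over $r$ gives at most $\|f_N\|+2|U|\beta$.

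Suppose they are hyperbolic. Fix one of them, $r$, and put $Z=Z(r)$. Any other, $r'$, lies in $gZrg\inv$ for some $g\in G$. Then $g$ takes the axes of $r^k$ to those of $r'^k$, and all of these lie in the $T_i^P$. By \eqref{retr}, $\pi(g)\inv g\in Z$. So $r'$ is $P$-conjugate into $Zr\cap Ps=(Z\cap P)r$, which is conjugate to a slice of type I. By Lemma \ref{hyp}, passing from this slice to $Ps$ raises the rank of a centralizer by at most one. The total weight is thus at most $2|U|\beta$.

Since $\rk B\le n-n_1$ and $n-n_1\ge3$, we have $\beta\le34^{n-n_1-1}$. With \eqref{normN}, this gives
$$\|f\|\le2^{c-1}\big((c+1)(3c-1)+2\big)\beta\kappa\le34^{\gamma}\cdot34^{n-n_1-1}\cdot34^{n_1-\gamma}=34^{n-1}.$$

\medskip
Finally, we consider type F. For $|A|\le1$ the centralizers are free abelian of finite rank. For a join they are, up to isomorphism, direct products of centralizers covered by the induction. In Step 1 they are formed from such centralizers and finitely generated free groups by finite free and direct products. In Step 4, each is a centralizer already treated, an extension of one by $\Z$, or the fundamental group of a finite graph of such groups. All these constructions preserve type F.
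\end{proof}

\section{Automorphisms}\label{saut}

Periodic points reduce to fixed points in every graph group.

\begin{lemma}\label{per}
For every endomorphism $\p$ of a graph group $G$, there is $e\ge1$ with $\Per\p=\Fix\p^e$.
\end{lemma}

\begin{proof}
The terms $\gamma_i$ of the lower central series of $G$ have trivial intersection, and each $\gamma_i/\gamma_{i+1}$ is free abelian \cite{DK}. Let $e$ be the number of roots of unity in the number field generated by the eigenvalues of $\p$ on $G/\gamma_2$, and put $\psi=\p^e$. The eigenvalues of $\p$ on $\gamma_i/\gamma_{i+1}$ are products of those on $G/\gamma_2$, so they lie in this field. Hence no eigenvalue of $\psi$ on $\gamma_i/\gamma_{i+1}$ is a root of unity other than $1$, and $1+\psi+\dots+\psi^{p-1}$ is injective there for all $p\geq1$.

If $g$ is periodic, then $\psi^p(g)=g$ for some $p\ge1$, and $h=g\inv\psi(g)$ satisfies $h\,\psi(h)\cdots\psi^{p-1}(h)=1$. So $h\in\gamma_i$ implies $h\in\gamma_{i+1}$, and therefore $h=1$.
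\end{proof}

\begin{theorem}\label{bound}
Let $\p$ be an untwisted automorphism of a graph group of rank $n$, or more generally an admissible automorphism of a graph product of free abelian groups of total rank $n$. Then $\Fix\p$ and $\Per\p$ are of type F and have rank less than $34^n$.
\end{theorem}

\begin{proof}
For $\Fix\p=C_G(t)$, apply Proposition \ref{key} to the class of $t$ in the slice $\Om$. Powers of $\p$ are admissible, so Lemma \ref{per} gives the result for $\Per\p$.
\end{proof}

We can now remove the hypothesis on the graph from \cite[Theorem 4.1]{RSS}. The necessity of (iii) rests on the same kind of transvection as the examples in \cite{RSS} and \cite[Example 4.13]{Fio}.

\begin{theorem}\label{main}
For every finite graph $\Gamma(A,I)$, the following are equivalent:
\begin{itemize}
\item[(i)] every $\p\in\Aut G(A,I)$ has finitely generated $\Fix\p$;
\item[(ii)] every $\p\in\Aut G(A,I)$ has finitely generated $\Per\p$;
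\item[(iii)] there are no $a,b\in A$ with $\st(a)\subsetneq\st(b)$;
\item[(iv)] for every $\p\in\Aut G(A,I)$, both $\Fix\p$ and $\Per\p$ are of type F and have rank less than $34^{|A|}$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (iii) and (ii) $\Rightarrow$ (iii). Suppose that $\st(a)\subsetneq\st(b)$ and take $c\in\st(b)\setminus\st(a)$. Then $a,b,c$ are distinct, and $\langle a,c\rangle$ is a free group centralized by $b$. Let $\p$ be the transvection $a\mapsto ab$. Since $\pi_b(\p^m(g))=\pi_b(g)+m\pi_a(g)$, every periodic point lies in $\ker\pi_a$. On the other hand, $\p$ fixes $H=\langle a,c\rangle\cap\ker\pi_a$ pointwise. So the retraction onto $\langle a,c\rangle$ maps both $\Fix\p$ and $\Per\p$ onto $H$, which is free on the infinitely many elements $a^ica^{-i}$.

(iii) $\Rightarrow$ (iv). The vertices with a given star form a complete module. Collapsing these modules presents $G(A,I)$ as a graph product of free abelian groups. By Theorem \ref{bound}, it suffices to check that the generators of Theorem \ref{LS} are admissible for this structure. Graph automorphisms and inversions are symmetries, and conjugations of components are partial conjugations.

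Consider a transvection $a\mapsto ab$. If $a$ and $b$ are adjacent, then $\st(a)\subseteq\st(b)$. The stars are equal by (iii), and the transvection is a symmetry. Otherwise $\lk(a)\subseteq\lk(b)$. A vertex $a'\ne a$ with $\st(a')=\st(a)$ would then be adjacent to $b$, giving $b\in\st(a)$. So the vertex group of $a$ is cyclic, and the transvection is a fold.

(iv) $\Rightarrow$ (i) and (iv) $\Rightarrow$ (ii) are clear.
\end{proof}

The last example shows that the bound in (iv) has to be exponential.

\begin{example}\label{lower}
For each $m\ge2$ there are a graph with $3m+4$ vertices satisfying {\rm(iii)} and an automorphism $\p$ of its graph group with $\rk\Fix\p\ge3^m$.
\end{example}

Take vertices $a_i,b_i,c_i$ $(1\le i\le m)$, two of them being adjacent when their indices differ. Add a $4$-cycle, and join one of its vertices, $z$, to every $c_i$. For each edge, each endpoint has a neighbour outside the star of the other, so (iii) holds. Let $\p$ be the product of the folds $a_i\mapsto a_ic_i$ and $b_i\mapsto b_ic_i\inv$.

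Let $\xi_1,\dots,\xi_m$ be a basis of $\Z^m$, written multiplicatively. Define a homomorphism $\theta$ to the wreath product $\Z[\Z^m]\rtimes\Z^m$ by sending $a_i$ to $\xi_i$, $b_i$ to $\xi_i\inv$, $z$ to the unit of the ring $\Z[\Z^m]$, and the other vertices to the identity. Applying $\pi_{c_i}$ shows that $\pi_{a_i}=\pi_{b_i}$ on $\Fix\p$. Hence $\theta(\Fix\p)$ lies in the free abelian group $\Z[\Z^m]$.

If $u=u_1\cdots u_m$ with $u_i\in\{1,a_i,b_i\}$, then $u\inv\p(u)\in\langle c_1,\dots,c_m\rangle$ commutes with $z$, so $uzu\inv\in\Fix\p$. These elements map to $3^m$ distinct basis elements of $\Z[\Z^m]$. Therefore $\rk\Fix\p\ge3^m$.

\begin{thebibliography}{99}
\bibitem{AM} Y. Antol\'\i n and A. Minasyan, Tits alternatives for graph products, \emph{J. Reine Angew. Math.} 704 (2015), 55--83.
\bibitem{BH} M. Bestvina and M. Handel, Train tracks and automorphisms of free groups, \emph{Ann. of Math.} 135 (1992), 1--51.
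\bibitem{CT} D. J. Collins and E. C. Turner, Efficient representatives for automorphisms of free products, \emph{Michigan Math. J.} 41 (1994), 443--464.
\bibitem{DW} M. B. Day and R. D. Wade, Relative automorphism groups of right-angled Artin groups, \emph{J. Topol.} 12 (2019), 759--798.
\bibitem{DK} G. Duchamp and D. Krob, The lower central series of the free partially commutative group, \emph{Semigroup Forum} 45 (1992), 385--394.
\bibitem{Fio} E. Fioravanti, Coarse-median preserving automorphisms, \emph{Geom. Topol.} 28 (2024), 161--266.
\bibitem{Fio2} E. Fioravanti, Divisible cube complexes and finite-order automorphisms of RAAGs, arXiv:2311.12680.
\bibitem{Gen} A. Genevois, Cubical-like geometry of quasi-median graphs and applications to geometric group theory, PhD thesis, 2017, arXiv:1712.01618.
\bibitem{GM} A. Genevois and A. Martin, Automorphisms of graph products of groups from a geometric perspective, arXiv:1809.08091.
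\bibitem{Ger} S. M. Gersten, Fixed points of automorphisms of free groups, \emph{Adv. Math.} 64 (1987), 51--85.
\bibitem{Gre} E. R. Green, Graph products of groups, PhD thesis, University of Leeds, 1990.
\bibitem{Lau} M. R. Laurence, A generating set for the automorphism group of a graph group, \emph{J. London Math. Soc.} 52 (1995), 318--334.
\bibitem{Mar} A. Martino, An index theorem for automorphisms of free products, \emph{J. Group Theory} 2 (1999), 199--211.
\bibitem{RSS} E. Rodaro, P. V. Silva and M. Sykiotis, Fixed points of endomorphisms of graph groups, arXiv:1210.4094.
\bibitem{Ser} H. Servatius, Automorphisms of graph groups, \emph{J. Algebra} 126 (1989), 34--60.
\bibitem{Syk} M. Sykiotis, Fixed subgroups of endomorphisms of free products, arXiv:math/0606159.
\end{thebibliography}

\end{document}
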